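# The limiting spectrum of the semiclassical Zakharov–Shabat operator with an analytic fast phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiié, Hatzizisis and Kamvissis proved Bohr–Sommerfeld rules for the Zakharov–Shabat operator with potential $Ae^{iS/\epsilon}$ near spectral points where a suitable contour is assumed to exist. They asked whether such contours account for all eigenvalues. For a large class of meromorphic potentials, we construct a contour at all but finitely many non-real spectral points and prove a quantization formula for arbitrary chains of Stokes lines. We deduce a Weyl law on analytic arcs, given by a variational formula, and the absence of eigenvalues elsewhere. The limit is taken along a set of $1/\epsilon$ of density one in general, and is unrestricted under a condition that we verify for $A=S=\operatorname{sech}2x$. Analyticity in a strip is not enough: eigenvalues can then accumulate on a whole disc.

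## 1. Introduction

### Previous results

We study, as $\epsilon\downarrow0$, the eigenvalues in $\mathbb H=\{\operatorname{Im}\lambda>0\}$ of
$$
\mathfrak D_\epsilon=\begin{pmatrix} i\epsilon\partial_x&-iAe^{iS/\epsilon}\\ -iAe^{-iS/\epsilon}&-i\epsilon\partial_x\end{pmatrix}.
$$
The case $S=0$ is treated in [FK, HK]. For $A=S=\operatorname{sech}2x$, Bronski [B] observed a Y-shaped spectrum numerically, and Miller [M] explained it by formal WKB theory.

The best rigorous results I know for a general phase are those of Fujiié, Hatzizisis and Kamvissis [FHK]; see also their survey [FHK2]. These results are local and conditional. *If* there is an admissible contour at $\lambda_0$ containing one Stokes line, or two consecutive ones, then the eigenvalues near $\lambda_0$ obey a quantization rule [FHK, Theorems 2.18, 2.20]. In the example, both the existence of the contours and the absence of other eigenvalues rest on numerics. Remarks 2.24 and 2.25 of [FHK] leave open three assertions:

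1. There is always an admissible contour or a progressive path.
2. No eigenvalues occur away from the asymptotic spectral arcs.
3. The limiting spectrum is a union of analytic arcs.

For other operators, Shkalikov and Tumanov [ST] describe the limit spectral graph of Sturm–Liouville problems with polynomial potential. Shapiro [Sh] obtains a limiting measure on arcs for a class of discrete Schrödinger operators. Neither result covers $\mathfrak D_\epsilon$.

### Setting

Put $b=S'/2$. Throughout, $A$ and $b$ are holomorphic on a domain $X\supset\mathbb R$, real on $\mathbb R$, and integrable on $\mathbb R$ together with their first two derivatives.

The substitution $w_{1,2}=e^{-iS/2\epsilon}u_1\pm e^{iS/2\epsilon}u_2$ turns $\mathfrak D_\epsilon u=\lambda u$ into
$$
\epsilon w'=\begin{pmatrix}0&p\\ q&0\end{pmatrix}w,\qquad p=-i(\lambda-\alpha),\quad q=-i(\lambda-\beta),\tag{1}
$$
where $\alpha=-b+iA$ and $\beta=-b-iA$. The Jost solutions are defined by
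$$
e^{i\lambda x/\epsilon}w_-\to(1,1)^T\ \ (x\to-\infty),\qquad e^{-i\lambda x/\epsilon}w_+\to(1,-1)^T\ \ (x\to+\infty).
$$
The eigenvalues in $\mathbb H$ are the zeros of $a(\lambda,\epsilon)=-\frac12\det(w_-,w_+)$, and we count them with multiplicity. By the usual Volterra equations, $a$ is holomorphic in $\lambda$, continuous in $A\in L^1$, and bounded by $Ce^{C/\epsilon}$.

The zeros in $X$ of $Q=pq=-(\lambda+b)^2-A^2$ are the *turning points*. An arc with no turning point in its interior is *progressive* if $\operatorname{Re}(k\,dx)>0$ along it for a continuous branch $k$ of $\sqrt Q$. It is a *Stokes arc* if $\operatorname{Re}(k\,dx)=0$. Three Stokes *rays* leave a simple turning point. They bound three *sectors*, and each ray is *opposite* the sector it does not bound.

A *contour* is obtained from $\mathbb R$ by replacing a compact interval with a piecewise smooth path homotopic to it in $X$.

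**Definition.** A contour is *admissible* if it passes through finitely many turning points $z_1,\dots,z_n$ (with $n\ge0$ and repetitions allowed), all simple, and:

- each of the resulting arcs $\gamma_0,\dots,\gamma_n$ is progressive or Stokes;
- at each $z_j$, the two arcs use two different sectors, or two different rays, or a ray and the opposite sector.

This includes the contours of [FHK]. An admissible contour without Stokes arcs can be made progressive: near each $z_j$, push it across the ray separating its two sectors.

**Definition.** A point $\lambda\in\mathbb H$ is *regular* if all turning points are simple, the metric $|Q|^{1/2}|dx|$ is complete on $X$, and the distance from $-s$ to $t$ in this metric tends to infinity as $s,t\to+\infty$.

Let $\gamma$ be admissible at $\lambda_0$. On each arc choose $k$ so that $\arg(k\,dx)\in(-\frac\pi2,\frac\pi2]$. On the real tails, $k\to-i\lambda$. Define
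$$
Z_j=\int_{\gamma_j}k\,dx\quad(0<j<n),\qquad F=\int_\gamma(k+i\lambda)\,dx .
$$
These extend holomorphically near $\lambda_0$, with the endpoints following the turning points. Put $\tau_j=1$ if $p(z_j)=0$, and $\tau_j=-1$ if $q(z_j)=0$.

Assign each ray to the sector whose counterclockwise boundary it is. Call $z_j$ a *right turn* if the outgoing sector is the next one counterclockwise after the incoming sector, and a *left turn* otherwise.

Let $\mathcal I$ consist of the sets $I$ of indices of Stokes arcs such that every maximal run $\{i,\dots,j\}$ in $I$ has a right turn at $z_i$ and a left turn at $z_{j+1}$. The family $\mathcal I$ contains $\emptyset$ and, by admissibility, every maximal run of Stokes arcs of $\gamma$.

Finally, writing $\gamma^R$ for the part of a contour from $-R$ to $R$, put
$$
\ell_\lambda(\gamma)=\lim_{R\to\infty}\Big(\int_{\gamma^R}\big|\operatorname{Re}(\sqrt Q\,dx)\big|-2R\operatorname{Im}\lambda\Big),\qquad L(\lambda)=\inf_\gamma\ell_\lambda(\gamma),
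$$
where the infimum is over all contours.

### New results

**Theorem A.**

1. At every regular point there is an admissible contour.
2. If $\gamma$ is admissible at $\lambda_0\in\mathbb H$, then, uniformly in a fixed neighbourhood of $\lambda_0$,
$$
a(\lambda,\epsilon)=\pm e^{F/\epsilon}\sum_{I\in\mathcal I}\big(1+O(\epsilon)\big)\prod_{j\in I}y_j,\qquad y_j=\tau_j\tau_{j+1}e^{-2Z_j/\epsilon}.\tag{2}
$$
In particular, if $\gamma$ has no Stokes arc, this neighbourhood contains no eigenvalue for small $\epsilon$.
3. Every admissible contour is a minimizer:
$$\ell_{\lambda_0}(\gamma)=L(\lambda_0)=\limsup_{\epsilon\to0}\epsilon\log|a(\lambda_0,\epsilon)|.$$

Theorems 2.18 and 2.20 of [FHK] correspond to the sums $1+y_1$ and $1+y_1+y_1y_2$ in (2).

**Theorem B.** Suppose every point of $\mathbb H\setminus E$ is regular, where $E$ is closed and discrete in $\mathbb H$.

1. $\mu=\frac1{2\pi}\Delta L$ is a positive measure on $\mathbb H$. Let $\Sigma$ be its support. Near each point of $\Sigma\setminus E$, the set $\Sigma$ consists of finitely many, and at least two, analytic arcs issuing from that point.
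2. There is a set $G\subset(0,\infty)$ of asymptotic density one such that, as $\epsilon\to0$ with $1/\epsilon\in G$,
$$
\epsilon\sum_{a(\lambda,\epsilon)=0}\varphi(\lambda)\longrightarrow\int\varphi\,d\mu\qquad(\varphi\in C_c(\mathbb H)),
$$
and each compact subset of $\mathbb H\setminus\Sigma$ eventually contains no eigenvalue.
3. Assume in addition:

   **(N)** For no admissible contour at a point of $\mathbb H\setminus E$ is a sum $Z_i+\dots+Z_j$ over consecutive Stokes arcs constant in $\lambda$.

   Then one can take $G=(0,\infty)$. Moreover, for $\lambda\in\mathbb H\setminus E$ the following are equivalent: $\lambda\in\Sigma$; some admissible contour contains a Stokes arc; there is no progressive contour.

**Theorem C.** Let $A\not\equiv0$, and let $X$ be $\mathbb C$ minus the poles of $A$ and $S$.

1. The hypothesis of Theorem B holds with $E$ finite if $A$ and $S$ are (a) rational in $x$, or (b) rational in $e^{cx}$ for some $c>0$, or (c) rational multiples of $e^{-x^2}$.
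2. In cases (a) and (b), suppose all poles of $A$ and $S$ are simple and every pole of $A$ is a pole of $S$. Let $s_\xi$ be the constant Laurent coefficient of $S$ at the pole $\xi$. Suppose that $\sum n_\xi s_\xi=0$ whenever a finite family of integers satisfies $\sum n_\xi=0$ and $\sum n_\xi\xi=0$. Then (N) holds.

The last condition holds for rational $S$ with generically placed poles, since there are then no such relations.

**Corollary.** For $A=S=\operatorname{sech}2x$, all of Theorem B holds with no restriction on $\epsilon$. The set $E$ consists of the two points of $\mathbb H$ with $\lambda^2=(-13\pm7\sqrt7\,i)/32$, so these are the only possible free ends of $\Sigma$ in $\mathbb H$.

*Proof.* The function $S$ is odd about each pole, so $s_\xi=0$. With $t=\tanh2x$ we have $\alpha=(t+i)\operatorname{sech}2x$ and $\alpha^2=(t+i)^2(1-t^2)$. The critical points of $\alpha$ satisfy $2t^2+it-1=0$, which gives the stated values, and $\beta$ has the conjugate critical values. The only finite asymptotic value is $0$. Since $A$ has no zeros and $\alpha,\beta$ have the same poles, Proposition 3 below excludes no other point. ∎

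The setting of [FHK] requires analyticity only near $\mathbb R$. In that generality, assertion 3 is false.

**Theorem D.** Let $S=\operatorname{sech}2x$. There are $\rho>0$ and a disc $D$ centred at $i/2$ with the following property. There exist arbitrarily small bounded holomorphic functions $\chi$ on $|\operatorname{Im}x|<\rho$, real on $\mathbb R$, such that for $A=(1+\chi)\operatorname{sech}2x$ every point of $D$ is an accumulation point of eigenvalues as $\epsilon\to0$. This remains true if $1/\epsilon$ is restricted to any set of positive lower density.

**Scope.** No numerics are used. I do not claim uniformity up to the real axis, or finiteness of the number of arcs at points of $E$. I do not know whether $G$ is needed when (N) fails. In the Corollary, the fact that $\Sigma$ has precisely the shape of a Y remains a numerical observation.

**Sources of ideas.** The use of three recessive solutions at a turning point is classical; see [Fe] and [FHK, §2.3]. Products of triangular connection matrices are standard in exact WKB theory; see [IN]. The relation between WKB growth rates and transverse length appears in [KNPS]. A variational approach was suggested in [FHK, Remark 2.25]. Condition (N) is analogous to the absence of persistent ties in [Sh]. Instability of limit spectra under non-analytic perturbations was shown in [Ne].

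## 2. WKB estimates

Away from turning points choose $h$ with $h^4=p/q$. Put $k=qh^2$, so that $k^2=Q$, and let $\zeta'=k$. Write
$$e_h=(h,1/h)^T,\qquad \tilde e_h=(h,-1/h)^T,\qquad \theta=h'/h.$$
For $w=e^{\zeta/\epsilon}(c_1e_h+c_2\tilde e_h)$, equation (1) becomes
$$
c_1'=-\theta c_2,\qquad c_2'=-\frac{2k}{\epsilon}c_2-\theta c_1.\tag{3}
$$
On the real tails, $\theta$ is bounded and integrable, and one branch of $k$ satisfies $k+i\lambda=O(|A|+|b|)$.

**Lemma 1.** Along a path $\sigma$ from $x_0$ to $x_1$ avoiding turning points,
$$
|w(x_1)|\le C\exp\Big(\frac1\epsilon\int_\sigma|\operatorname{Re}(k\,dx)|\Big)|w(x_0)|.
$$
Consequently $\limsup\epsilon\log|a(\lambda,\epsilon)|\le L(\lambda)$ for all $\lambda\in\mathbb H$.

*Proof.* By (3), the differential of $\log|e^{\zeta/\epsilon}(c_1,c_2)|$ is at most $\epsilon^{-1}|\operatorname{Re}(k\,dx)|+|\theta\,dx|$. Applying this to $w_\pm$ from $\pm\infty$ gives $|a|\le Ce^{\ell_\lambda(\gamma)/\epsilon}$ for contours avoiding turning points. Any contour can be moved off the turning points with an arbitrarily small change of $\ell_\lambda$. ∎

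Fix $\lambda_0$. All geometric notions refer to $\lambda_0$. A *germ* is an expression $\psi=e^{\zeta/\epsilon}e_h$ with $h,\zeta$ holomorphic in $(x,\lambda)$. For a solution $w$, write $w\simeq\psi$ at $x_0$ if
$$
w=e^{\zeta/\epsilon}\big(e_h+O(\epsilon)\big)\tag{4}
$$
uniformly near $(x_0,\lambda_0)$. A quantity is *negligible* if it is $O(e^{-c/\epsilon})$ on some neighbourhood of $\lambda_0$, for some $c>0$. Solutions and germs are continued along the paths considered.

**Lemma 2.**

(a) Suppose (4) holds at $x=x_0$ for $\lambda$ near $\lambda_0$, and $\operatorname{Re}(k\,dx)>0$ along a path from $x_0$ to $x_1$ avoiding turning points. Then $w\simeq\psi$ at $x_1$. The same holds for Jost solutions with $x_0=\pm\infty$, where $\psi$ is the multiple of a germ with the same asymptotics.

(b) The relation $w\simeq\psi$ propagates in both directions along the interior of a Stokes arc.

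(c) If $w\simeq\psi$ and $\tilde w\simeq\psi$ at $x_0$, and $\operatorname{Re}\zeta(x_0,\lambda_0)\le0$, then $\det(w,\tilde w)$ is negligible.

*Proof.* (a) In arclength, $\operatorname{Re}(k\dot x)\ge c>0$. This persists under small changes of $\lambda$ and $x_1$. Duhamel's formula in (3) gives
$$
\|c_2\|_\infty\le|c_2(x_0)|+\frac{\epsilon}{2c}\|\theta\|_\infty\|c_1\|_\infty,\qquad \|c_1-c_1(x_0)\|_\infty\le\|\theta\|_1\|c_2\|_\infty .
$$
Hence $c_1=1+O(\epsilon)$ and $c_2=O(\epsilon)$.

(b) In the coordinate $\zeta$, a compact subarc is a vertical segment inside a thin rectangle. Start slightly to the left of one endpoint, go straight to the other, and apply (a).

(c) The determinant is independent of $x$. Evaluate it at a nearby point where $\operatorname{Re}\zeta<0$. ∎

## 3. Existence of admissible contours

We prove Theorem A(1). Fix a regular $\lambda$. Work on the universal cover $\tilde X$, with a fixed lift of $\mathbb R$ and the distance $d$ given by $|Q|^{1/2}|dx|$.

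This metric is complete and flat, with cone angles $3\pi$ at the turning points. By the Cartan–Hadamard theorem [BH, II.4.1], any two points are joined by a unique local geodesic, and it is a shortest path. A geodesic is a finite union of segments that are straight in the coordinate $\zeta$. It bends only at turning points, where both angles are at least $\pi$ [St, §8].

A *leaf* is a maximal Stokes curve avoiding turning points. It is *generic* if it does not end at one. A generic leaf is a complete geodesic, so it is properly embedded and separates $\tilde X$ into two components. Only countably many leaves are not generic.

Let $\delta(x,y)$ be the infimum of $\int|\operatorname{Re}(\sqrt Q\,dx)|$ over paths from $x$ to $y$ in $\tilde X$. A progressive path avoiding turning points realizes $\delta$. Indeed, Lemma 2(a) gives a solution with that growth rate, while Lemma 1 bounds its growth along any other path. In particular, such a path meets each leaf at most once.

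Choose $R_0$ so that the tails $\pm x\ge R_0$ are progressive and contain no turning point. Parametrize them outwards as $x_\pm(s)$, $s\ge0$, so that
$$\delta(x_\pm(s),x_\pm(s'))=|s-s'|.$$
The leaf through $x_\pm(s)$ is generic for all but countably many $s$.

**Claim.** There are arbitrarily large $s$ for which the leaf through $x_-(s)$ is generic and misses the right tail.

Suppose not. Then for each large $s$ with a generic leaf, that leaf contains a point $x_+(t(s))$. The triangle inequality for $\delta$ gives $|t(s)-t(s')|=|s-s'|$. Since $t\ge0$, it follows that $t(s)=s+c$. By continuity, $\delta(x_-(s),x_+(s+c))=0$ for all large $s$.

The function $g(s)=d(x_-(s),x_+(s+c))$ is locally Lipschitz. At a generic $s$, a primitive $\zeta$ maps a neighbourhood of the connecting leaf segment onto a thin rectangle. Choose its sign so that $\operatorname{Re}\zeta$ increases along $x_-$. For $s'$ near $s$, the two points have $\delta$-distance zero, so they lie on one vertical of the rectangle. Thus
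$$g(s')=|\zeta(x_-(s'))-\zeta(x_+(s'+c))|.$$
Along either tail, $d\zeta/ds$ is a real multiple of $k$ with real part $1$. Therefore
$$
\frac{d\zeta}{ds}=\frac{k}{\operatorname{Re}k}=\frac{-i\lambda}{\operatorname{Im}\lambda}+O(|A|+|b|).
$$
The constant terms cancel, so $g'$ is integrable and $g$ is bounded. This contradicts regularity and proves the claim.

Choose $s$ as in the claim, with $s>\int_{-R_0}^{R_0}|\operatorname{Re}\sqrt Q|\,dx$. The leaf $\Lambda_-$ through $x_-(s)$ then meets $\mathbb R$ only at that point, and transversally. Symmetrically, choose a generic leaf $\Lambda_+$ meeting $\mathbb R$ only at some $x_+(t)$.

Let $\sigma$ be the geodesic from $x_-(s)$ to $x_+(t)$. If $\sigma$ met $\Lambda_-$ again, uniqueness would force it to start along $\Lambda_-$. It could then never leave $\Lambda_-$, which is impossible because $x_+(t)\notin\Lambda_-$. So $\sigma$ leaves $\Lambda_-$ transversally, on the side containing $x_+(t)$. The left tail lies on the other side. Hence the left tail followed by the first segment of $\sigma$ is progressive. The same holds at the right end.

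Each straight segment of $\sigma$ is progressive or Stokes. Each sector has flat angle $\pi$, so at a turning point the two segments cannot lie in one closed sector unless they are its two boundary rays. This is exactly the condition in the definition. Thus $\sigma$, together with the tails, projects to an admissible contour. ∎

## 4. The quantization formula

We prove Theorem A(2) and (3). Write $[u,v]=\det(u,v)/2i$, so that $[e_h,e_{-ih}]=1$ and $a=-i[w_-,w_+]$.

### One turning point

Let $z$ be a simple turning point of type $\tau$, with sectors $\Omega_0,\Omega_1,\Omega_2$ in counterclockwise order. In $\Omega_m$ there is a germ $\psi_m$, unique up to sign, with $\zeta=\int_{z(\lambda)}^xk$ and $\operatorname{Re}\zeta<0$. Let $u_m$ be the solution equal to $\psi_m$ at a fixed point of $\Omega_m$.

Every point close enough to $z$ and off the ray opposite $\Omega_m$ is reached from that fixed point by a progressive path not crossing this ray. By Lemma 2(a), $u_m\simeq\psi_m$ at all such points.

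On the ray between $\Omega_m$ and $\Omega_{m+1}$ we have $\zeta_{m+1}=-\zeta_m$ and $h_{m+1}=-i\omega_mh_m$, with $\omega_m=\pm1$. Hence
$$[u_m,u_{m+1}]=\omega_m+O(\epsilon).$$
A counterclockwise circuit multiplies $h_0$ by $i^3\omega_0\omega_1\omega_2$. Since $h^4=p/q$, it also multiplies $h_0$ by $i^\tau$. Therefore
$$
\omega_0\omega_1\omega_2=-\tau.\tag{5}
$$

Let the contour arrive in $\Omega_0$, with rays assigned to sectors as in §1. The *incoming basis* is $(u_0,u_1)$. The *outgoing basis* is $(u_2,u_1)$ at a right turn and $(u_0,u_2)$ at a left turn. Given the sign of $u_0$, choose the signs of $u_1,u_2$ so that both bases have bracket $1+O(\epsilon)$.

By (5) and Cramer's rule, $u_0=u_2+\tau u_1$ at a right turn and $u_1=\tau u_0+u_2$ at a left turn, up to factors $1+O(\epsilon)$ in the coefficients. So the matrix taking incoming coordinates to outgoing coordinates is
$$
T=\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}\ \text{(right)},\qquad T=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\ \text{(left)},\tag{6}
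$$
with each nonzero entry multiplied by $1+O(\epsilon)$.

On $\Omega_m$ together with its assigned ray, $\arg\zeta_m\in(\frac\pi2,\frac{3\pi}2]$. It follows that each basis, on its own arc near $z$, is $\simeq$ a pair
$$
\psi^+=e^{\zeta/\epsilon}e_h,\qquad \psi^-=e^{-\zeta/\epsilon}e_{-ih},\qquad \zeta=\int_z^xk,
$$
where $k$ is the branch fixed on that arc in §1.

### One arc

Let $0<j<n$. Let $(v^+,v^-)$ be the outgoing basis at $z_j$, so that $v^\pm\simeq\psi^\pm$ near the start of $\gamma_j$. Choose the sign of the incoming basis $(u_0,u_1)$ at $z_{j+1}$ so that, near the end of $\gamma_j$,
$$u_0\simeq e^{-Z_j/\epsilon}\psi^+,\qquad u_1\simeq e^{Z_j/\epsilon}\psi^-.$$
By Lemma 2(a) and (b), the relations for $v^+$ and $u_1$ hold on the whole open arc. Hence $[v^+,u_1]=e^{Z_j/\epsilon}(1+O(\epsilon))$.

By Lemma 2(c), applied near the end and near the start respectively, $e^{-Z_j/\epsilon}[u_0,v^+]$ and $e^{-Z_j/\epsilon}[v^-,u_1]$ are negligible. These brackets give three entries of the change of coordinates. Its determinant is $1+O(\epsilon)$, which gives the fourth. The change of coordinates is therefore
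$$
e^{Z_j/\epsilon}\left\{\begin{pmatrix}1+O(\epsilon)&0\\0&(1+O(\epsilon))e^{-2Z_j/\epsilon}\end{pmatrix}+\text{negligible}\right\}.\tag{7}
$$

### The product

For $n\ge1$ put
$$Z_0=\lim_{R\to\infty}\Big(\int_{-R}^{z_1}k\,dx+i\lambda R\Big),\qquad Z_n=\lim_{R\to\infty}\Big(\int_{z_n}^{R}k\,dx+i\lambda R\Big),$$
so that $F=Z_0+\dots+Z_n$. On both tails $h\to\pm1$, and $(1,-1)^T=ie_{-i}$. By Lemma 2(a) and (c):

- $w_-$ has coordinates $\pm e^{Z_0/\epsilon}(1+O(\epsilon),\text{negligible})$ in the incoming basis at $z_1$;
- $w_+$ has coordinates $\pm ie^{Z_n/\epsilon}(\text{negligible},1+O(\epsilon))$ in the outgoing basis at $z_n$.

Since $\operatorname{Re}Z_j(\lambda_0)\ge0$ for $0<j<n$, multiplication by $e^{-2Z_j/\epsilon}$ preserves negligibility. So, up to a negligible term, $\pm e^{-F/\epsilon}a$ is the $(1,1)$ entry of
$$T_nD_{n-1}\cdots D_1T_1,\qquad D_j=\operatorname{diag}(1,e^{-2Z_j/\epsilon}),$$
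with each monomial multiplied by $1+O(\epsilon)$.

A monomial is determined by the set $I$ of arcs on which the second coordinate is used. It is negligible if $I$ contains a progressive arc. By (6), a maximal run $\{i,\dots,j\}$ in $I$ must begin at a right turn and end at a left turn. It contributes
$$\tau_i\tau_{j+1}e^{-2(Z_i+\dots+Z_j)/\epsilon}=y_i\cdots y_j.$$
Absorbing the negligible terms into the term $I=\emptyset$ gives (2). For $n=0$, formula (2) follows directly from Lemma 2(a). ∎

### Non-cancellation and minimality

Take a disc $U$ about $\lambda_0$ on which (2) holds and $\operatorname{Im}Z_j>0$ for all Stokes arcs. Put
$$
f_I=F-2\sum_{j\in I}Z_j,\qquad \Phi=\max_{I\in\mathcal I}\operatorname{Re}f_I .
$$
Membership in $\mathcal I$ is expressed by implications between neighbouring indices:
$$
j\in I\Rightarrow j-1\in I\quad(z_j\text{ a left turn}),\qquad j-1\in I\Rightarrow j\in I\quad(z_j\text{ a right turn}).\tag{8}
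$$
So $\mathcal I$ is closed under unions and intersections. Since $f_{I\cap I'}+f_{I\cup I'}=f_I+f_{I'}$, the same holds for the family $\mathcal M(\lambda)$ of sets attaining the maximum at $\lambda$. Let $I_0$ be its least element. For fixed $\lambda\in U$,
$$
a=e^{f_{I_0}/\epsilon}\big(P(1/\epsilon)+O(\epsilon)\big),\qquad P(t)=\sum_{I\in\mathcal M(\lambda)}\pm e^{t(f_I-f_{I_0})(\lambda)} .\tag{9}
$$
The exponents in $P$ are purely imaginary. They are nonzero for $I\ne I_0$, because $\operatorname{Im}Z_j>0$. Thus $P$ has mean value $\pm1$ and does not tend to zero, so
$$
\limsup_{\epsilon\to0}\epsilon\log|a(\lambda,\epsilon)|=\Phi(\lambda)\qquad(\lambda\in U).\tag{10}
$$
At the centre, $\Phi(\lambda_0)=\operatorname{Re}F(\lambda_0)=\ell_{\lambda_0}(\gamma)\ge L(\lambda_0)$. Together with Lemma 1, this proves Theorem A(3). ∎

## 5. Proof of Theorem B

Fix $\lambda_0\in\mathbb H\setminus E$, an admissible contour, and a disc $U\subset\mathbb H\setminus E$ as above. Every point of $U$ is regular, so Theorem A and (10) give $L=\Phi$ on $U$.

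**The arcs.** Let $N\subset U$ be the set where two non-identical functions $\operatorname{Re}f_I$ coincide. All these harmonic functions agree at $\lambda_0$. After shrinking $U$, the set $N$ is a finite union of analytic arcs issuing from $\lambda_0$ and otherwise disjoint.

Between consecutive arcs, $L$ equals a single $\operatorname{Re}f_I$. The support of $\Delta L$ in $U$ is the union of the arcs across which this function changes. It cannot change exactly once around $\lambda_0$. This proves the structure statement. On an arc separating $f_I$ from $f_{I'}$, the density of $\mu$ is $\frac1{2\pi}|f_I'-f_{I'}'|\,|d\lambda|$.

**The coefficients.** For $\lambda\in U\setminus N$ and $I\in\mathcal M(\lambda)$, the difference $f_I-f_{I_0}$ is constant on $U$. So only finitely many functions $P$ occur in (9) off $N$.

Under (N), each of them is $\pm1$. Otherwise take $I\in\mathcal M(\lambda)$ with $I\neq I_0$, and a maximal run $J$ in $I\setminus I_0$. By (8), both $I_0\cup J$ and $I\setminus J$ belong to $\mathcal I$. Since
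$$f_{I_0\cup J}+f_{I\setminus J}=f_{I_0}+f_I,$$
both are maximizers. Hence $\sum_{j\in J}Z_j$ is constant, contrary to (N).

**Points outside $\Sigma$.** Suppose $L$ is harmonic near $\lambda_0$. Each $L-\operatorname{Re}f_I$ is then harmonic, nonnegative, and zero at $\lambda_0$, so it vanishes identically. Thus every $f_I-F$ is constant, and
$$
a=e^{F/\epsilon}\big(P(1/\epsilon)+O(\epsilon)\big)\quad\text{uniformly on }U.\tag{11}
$$
Under (N), the contour then has no Stokes arc, since a maximal run of Stokes arcs belongs to $\mathcal I$. Conversely, if some admissible contour has no Stokes arc, then $L=\operatorname{Re}F$ is harmonic. This proves the equivalences in part 3.

**The set $G$.** Cover $\mathbb H\setminus E$ by countably many discs $U$. Also cover the part where $L$ is harmonic by countably many discs on which (11) holds. Let $P_1,P_2,\dots$ be the nonzero trigonometric polynomials that occur. Under (N) they are all $\pm1$, and we take $G=(0,\infty)$.

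In general, $B_m=\{t>0:|P_m(t)|<t^{-1/2}\}$ has density zero. Indeed, $P_m$ is the restriction of a nonzero trigonometric polynomial on a torus to an equidistributed line, and the zero set of that polynomial has measure zero. Choose $T_m$ so that $|B_m\cap[0,T]|\le2^{-m}T$ for $T\ge T_m$, and put
$$
G=(0,\infty)\setminus\bigcup_m\big(B_m\cap[T_m,\infty)\big).
$$
By dominated convergence, $G$ has density one. For each $m$ we have $|P_m(1/\epsilon)|\ge\sqrt\epsilon$ for all small $\epsilon$ with $1/\epsilon\in G$. From now on $1/\epsilon\in G$.

**The Weyl law.** By (9), $\epsilon\log|a|\to L$ almost everywhere. These functions are subharmonic and uniformly bounded above. Any sequence of such functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [H, Theorem 4.1.9]. Hence $\epsilon\log|a|\to L$ in $L^1_{\rm loc}(\mathbb H)$. Taking Laplacians shows that $\mu$ is a positive measure and gives the stated convergence.

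**No other eigenvalues.** By (11), each point outside $\Sigma\cup E$ has a neighbourhood that is eventually free of eigenvalues.

For a point of $E\setminus\Sigma$, take a small circle around it. On this circle, (11) and Cauchy's estimates give
$$a'/a=2\epsilon^{-1}\partial_\lambda L+O(\sqrt\epsilon).$$
Since $\Delta L=0$ on the enclosed disc, $\partial_\lambda L$ extends holomorphically to it. By the argument principle, the number of enclosed eigenvalues is $O(\sqrt\epsilon)$, hence eventually zero. ∎

## 6. Proof of Theorem C

**Proposition 3.** Let $A,S$ be meromorphic on $\mathbb C$, and let $X$ be the complement of their poles. Then $\lambda\in\mathbb H$ is regular provided that:

1. a neighbourhood of $\lambda$ contains no critical or asymptotic value of $\alpha$ or $\beta$;
2. there is no $x$ with $\alpha(x)=\beta(x)=\lambda$;
3. neither of $\alpha,\beta$ takes the value $\lambda$ at a pole of the other.

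*Proof.* By conditions 1 and 2, the turning points are simple.

At each point of $\mathbb C\setminus X$, the function $Q$ has a pole of order at least two. This is clear if both $\alpha$ and $\beta$ have poles there. If only one does, its order equals that of $b=-(\alpha+\beta)/2$. That order is at least two because $b$ is a derivative, and condition 3 prevents cancellation. So the poles are at infinite distance.

Choose $r<|\lambda|/2$ so that the disc $B$ of radius $r$ about $\lambda$ contains no critical or asymptotic value. Each component of $\alpha^{-1}(B)$ is then mapped conformally onto $B$. By Koebe's one-quarter and growth theorems, $\{|\alpha-\lambda|\le r/50\}$ is covered by closed discs, centred at the roots of $\alpha=\lambda$, whose tenfold dilates lie in distinct components. The same holds for $\beta$. Outside these two families of discs, $|Q|^{1/2}\ge r/50$. Each family is locally finite, because its centres are discrete and its dilates are disjoint.

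Let $x$ be real with $|x|$ large. Then $|\alpha(x)|,|\beta(x)|<|\lambda|/2$, so $x$ lies in no dilate. Given a path $\sigma$ from $x$ to a point $y$, take a Euclidean shortest path from $x$ to $y$ in the union of $\sigma$ and the discs that $\sigma$ meets. Let $\Lambda$ be its length.

If this shortest path meets one of those discs, of radius $\rho$, it does so in a chord, and it has length at least $9\rho$ in the dilate. So its total length in the two families is at most $\frac49\Lambda$. Consequently $\sigma$ has length at least $\frac59|x-y|$ outside the discs, and the distance from $x$ to $y$ is at least $r|x-y|/100$.

This gives the last condition of regularity. Together with the behaviour at the poles, it also shows that closed bounded sets are compact. So the metric is complete. ∎

In cases (a)–(c), $\alpha$ and $\beta$ have finitely many critical values, and their only possible asymptotic values are $0$ and $\infty$. There are finitely many poles and finitely many zeros of $A$, modulo the period in case (b). This proves Theorem C(1).

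*Proof of Theorem C(2).* Suppose $\Pi=Z_i+\dots+Z_j$ is constant. Then $\operatorname{Im}\Pi>0$, by its value at $\lambda_0$. Continue it through $\mathbb H\setminus E$ to $\lambda=i\eta$, $\eta\to\infty$, dragging the paths of integration with the turning points. We show that $\Pi=0$.

Near a pole $\xi$, write
$$\tfrac12S=\frac{c_\xi}{x-\xi}+\tfrac12s_\xi+O(x-\xi),\qquad c_\xi\neq0.$$
The function $\lambda+b$ has two zeros $\xi^\pm=\xi\pm\sqrt{c_\xi/\lambda}\,(1+O(1/\eta))$ near $\xi$. In a fixed neighbourhood of $\xi$,
$$
|\lambda+b|\asymp\frac{\eta\,|x-\xi^+|\,|x-\xi^-|}{|x-\xi|^2},\qquad |A|\le\frac C{|x-\xi|}.
$$
Away from the poles, $A$ and $b$ are bounded. Let $D(x)$ be the smaller of $1$ and the distance from $x$ to the points $\xi^\pm$. Then
$$
\Big|\frac A{\lambda+b}\Big|\le\frac C{\eta D},\qquad \Big|\frac{A^2}{\lambda+b}\Big|\le\frac C{\sqrt\eta\,D}.
$$
Fix a large $K$. By Rouché's theorem, each disc $|x-\xi^\pm|<K/\eta$ contains one zero of $p$ and one of $q$, and there are no other turning points. In these discs, $A$ and $\lambda+b$ are $O(\sqrt\eta)$.

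Cut the plane along the segment joining each such pair. On the cut plane,
$$
\sqrt{-Q}=\lambda+b+\varrho,\qquad |\varrho|\le\frac{C}{\sqrt\eta\,(D+1/\eta)},
$$
where $\varrho$ is holomorphic, also at the poles. The integral of $\varrho$ over a segment of bounded length is $O(\eta^{-1/2}\log\eta)$.

The turning points have convergent Puiseux expansions in $1/\eta$, so for large $\eta$ they stop winding around each other and around the poles. The dragged paths can therefore be taken polygonal, with bounded length and a bounded number of sides. Replace each crossing of a cut by a detour along the cut to one of its endpoints. Since $\lambda+b$ has the single-valued primitive $\lambda x+S/2$, we obtain
$$
\Pi=i\sum_zn_z\big(\lambda z+\tfrac12S(z)\big)+o(1).
$$
The sum is over finitely many turning points, and the $n_z$ are bounded integers with $\sum n_z=0$. Pass to a sequence $\eta\to\infty$ along which they are constant.

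For $z$ near $\xi$ we have $z-\xi=\pm\sqrt{c_\xi/\lambda}\,(1+O(\eta^{-1/2}))$. The first-order error cancels in $\lambda(z-\xi)+c_\xi/(z-\xi)$, so
$$
\lambda z+\tfrac12S(z)=\lambda\xi\pm2\sqrt{c_\xi\lambda}+\tfrac12s_\xi+o(1).
$$
Let $n_\xi$ be the sum of the $n_z$ with $z$ near $\xi$. Since $\Pi$ is constant, the coefficients of $\lambda$ and $\sqrt\lambda$ vanish. Thus $\sum n_\xi=\sum n_\xi\xi=0$, and $\Pi=\frac i2\sum n_\xi s_\xi=0$. This is a contradiction. ∎

## 7. Proof of Theorem D

**Geometry.** Let $A_0=\operatorname{sech}2x$. For $A=A_0$ and $\lambda=i/2$, we have $\operatorname{Im}Q=\tanh2x\operatorname{sech}2x$ on $\mathbb R$, and $Q(0)=-3/4$. The continuous branch $k$ with $k(-\infty)=1/2$ satisfies
$$k(0)=-i\sqrt3/2,\qquad k'(0)=-2/\sqrt3,$$
and $\operatorname{Re}k$ has the sign of $-x$.

These properties are stable. Choose $\rho$, $\chi_0$ and the disc $D$ small. Let $\lambda\in D$ and $A=(1+\chi)A_0$, where $\chi$ is holomorphic with $|\chi|+|\chi'|<\chi_0$ on $|\operatorname{Im}x|\le r_1$, for some $r_1\le2\rho$. Then this strip contains no turning point. On each horizontal line in it, $\operatorname{Re}k$ vanishes at a single point near $0$, the *fold*, where it changes from positive to negative and $\operatorname{Im}k<0$.

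For a primitive $\zeta$ of $k$, put
$$m(r)=\max_{\operatorname{Im}x=-r}\operatorname{Re}\zeta.$$
The maximum is attained at the fold, so $m'(r)=\operatorname{Im}k<0$.

By exponential decay, the Jost asymptotics hold on each horizontal line. Rescale $w_\pm$ so that both are asymptotic, at their respective ends, to the same germ $\psi=e^{\zeta/\epsilon}e_h$. Lemma 1 gives
$$
|w_-|\,|w_+|\le Ce^{2m(r)/\epsilon}\quad\text{on }\operatorname{Im}x=-r.\tag{12}
$$

**One step.** Fix $\lambda_*\in D$, an integer $n\geq 2$, and $0<r_0<r_1$. We claim that, for every sufficiently large $T$, a perturbation of $\chi$ achieves the following:

> $(*)$ For every $1/\epsilon\in[T,nT]$ there is an eigenvalue at distance less than $1/n$ from $\lambda_*$.

The perturbation is real on $\mathbb R$, holomorphic on $|\operatorname{Im}x|\le r_0$, and tends to zero there in $C^1$ as $T\to\infty$.

Choose $r\in(r_0,r_1)$. Let $x_0$ be the fold for $\lambda_*$ on $\operatorname{Im}x=-r$, and normalize $\zeta(x_0,\lambda)=0$. At $\lambda_*$ we then have $m(r)=0$ and $m(r_1)=-\kappa<0$. Choose $r_2\in(r_0,r)$ with $m(r_2)\le\kappa/4n$.

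Let $x_1\neq x_0$ be a point on the Stokes curve through $x_0$, so close to $x_0$ that $r_2<-\operatorname{Im}x_1<r_1$ and
$$
\omega:=\partial_\lambda\zeta(x_1,\lambda_*)=-\int_{x_0}^{x_1}\frac{\lambda_*+b}{k}\,dx\ne0 .
$$
Write $\zeta(x_1,\lambda_*)=i\vartheta$ with $\vartheta$ real. Replace $A$ by $A+tg$, where
$$
g=A_0\sum_{j=0}^1\Big(\frac1{x-x_j}+\frac1{x-\bar x_j}\Big).
$$
Let $W(t)$ be the determinant of the new Jost solutions, with the same rescaling factors. It is entire in $t$. We take $\lambda=\lambda_*+\epsilon\nu$ with $\nu$ in a fixed large disc, which changes $m$ only by $O(\epsilon)$.

By (12), $W(0)=O(e^{-2\kappa/\epsilon})$. For $|t|\le\epsilon$, the perturbation adds a uniformly integrable term to $w'$ on the line $\operatorname{Im}x=-r_2$, so (12) persists there. Cauchy's estimate gives
$$
W(t)-W(0)-tW'(0)=O\big(|t|^2\epsilon^{-2}e^{\kappa/(2n\epsilon)}\big)\qquad(|t|\le\epsilon/2).\tag{13}
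$$
Variation of constants in (1) gives
$$\epsilon W'(0)=-\int_{\mathbb R}g\,w_-^Tw_+\,dx,$$
with the unperturbed $w_\pm$. Move the line of integration to $\operatorname{Im}x=-r_1$. The new integral is $O(e^{-2\kappa/\epsilon})$ by (12), and we collect residues at $x_0$ and $x_1$.

The point $x_0$ is reached from either end by a progressive path: follow the horizontal line almost to $x_0$, then go straight in the coordinate $\zeta$. By Lemma 2(a) and (b), $w_\pm\simeq\psi$ at both $x_0$ and $x_1$. Also $e_h^Te_h=-2i(\lambda+b)/k\ne0$ there. Hence, with nonzero constants $C_0,C_1$,
$$
\epsilon W'(0)=C_0+C_1e^{2i\vartheta/\epsilon}e^{2\omega\nu}+O(\epsilon).
$$

Now take $t=e^{-\kappa T}$. For $1/\epsilon\in[T,nT]$ we have $e^{-\kappa/\epsilon}\le t\le e^{-\kappa/(n\epsilon)}$. By (13) and the bound on $W(0)$,
$$
\frac{\epsilon W(t)}t=C_0+C_1e^{2i\vartheta/\epsilon}e^{2\omega\nu}+O(\epsilon).
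$$
The main term has a zero in a bounded set of $\nu$, uniformly in the phase $\vartheta/\epsilon$. Rouché's theorem gives an eigenvalue within $O(\epsilon)$ of $\lambda_*$. This proves $(*)$.

**Iteration.** Take $2\rho=\rho_1>\rho_2>\dots\to\rho$, and a sequence $\lambda_n\in D$ having every point of $D$ as a cluster point. Start from $\chi=0$. For $n=2,3,\dots$, apply the step with $\lambda_*=\lambda_n$, $r_1=\rho_{n-1}$, $r_0=\rho_n$ and $T=T_n\ge n$.

Property $(*)$ is open in the $L^1$ norm of $A$, by Hurwitz's theorem and compactness of the range of $\epsilon$. So we can choose the $T_n$ so large that the perturbations are summable in $C^1$, with an arbitrarily small total below $\chi_0$, and every property $(*)$ survives in the limit.

A set of positive lower density meets $[T_n,nT_n]$ for all large $n$. This proves Theorem D. ∎
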